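# Ground State and Shear Rigidity of the Flux-Line Array at a Superconductor's Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The London energy of curved flux lines, stray fields included, is analyzed for a uniaxial superconductor whose penetration lengths are arbitrary functions of depth. The field and the $c$ axis are normal to the surface. The energy is shown to be a sum of planar energies, one for each depth, plus a nonnegative bending energy. The pair potential in every plane is a positive mixture of Gaussians. Together with the recently announced universal optimality of the planar triangular lattice, this proves that the straight triangular array is the ground state at every induction and thickness. The shear modulus is obtained as a function of depth. It is positive, grows monotonically toward the surface of a half space, and never exceeds $B\phi_0/(8\pi\lambda_{ab})^2$. Isotropy in the surface plane is essential: for in-plane anisotropy ratios between 1 and 3, the array in a thick slab reconstructs at low fields.

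## 1. Introduction

Decoration and scanning-probe images of the mixed state record where flux lines leave the sample, and they are usually read as cross sections of the array inside. This reading needs justification. The repulsion between lines is screened in the bulk, but the stray field makes their ends repel as $1/r$ [1]. Huse argued that at low fields the ends alone determine the surface pattern [2], and surface forces have been seen to reorient tilted lattices [3].

Marchetti [4], extending work of Brandt [5], derived the interaction of curved lines in a uniaxial half space. Expanding about a straight Abrikosov lattice, she found a positive surface contribution to the compressional modulus and a negative one to the tilt modulus. She noted that the true equilibrium might differ from this lattice in a surface layer, and she did not calculate the shear modulus. Later work treated correlations of the tips [6], straight lines in a general anisotropic half space [7,8], and arbitrary lines in a uniform slab [9]. The shear modulus of a film was evaluated numerically in London theory [10] and in Ginzburg–Landau theory [11]. To our knowledge, the straight lattice has not been compared with all of its bent competitors.

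For points in a plane much more is known. Montgomery proved that the triangular lattice minimizes every Gaussian energy among lattices [12], and Leblé proved local minimality among all configurations [13]. Global minimality, conjectured by Cohn and Kumar [14], is the main theorem of a recent preprint by OpenAI [15]. Such results extend to positive mixtures of Gaussians [16–18]. They do not apply directly to flux lines, which interact between different depths and can bend to exploit the change of potential near the surface.

The central result of this paper is an identity that reduces the three-dimensional problem to the planar one (Section 2). It holds for half spaces, slabs, graded films and multilayers. In Section 3 it is used to determine the ground state. In Section 4 it gives the harmonic energy without a continuum approximation, its stability at all wave vectors, and the shear modulus at each depth. Section 5 shows that the surface does reconstruct when the two in-plane penetration lengths differ.

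The theorem of [15] is computer assisted, and at the time of Ref. [19] it had not been independently verified. We use it only for Result 2 and Result 4(b) below.

## 2. Magnetic Energy in a Stratified Sample

The sample occupies $-L<z<0$, with its $c$ axis and the applied field along $z$. We write
$$\rho(z)=\lambda_{ab}^{-2}(z),\qquad \rho_c(z)=\lambda_c^{-2}(z).$$
These are arbitrary bounded nonnegative functions that vanish outside the sample. They may also vanish in insulating spacers, but $\rho$ is nonzero on a set of positive length. Formulas for a half space are understood as limits $L\to\infty$.

As in [4], the lines are single-valued functions $\mathbf r_i(z)$. They are continuous and piecewise smooth, and are continued vertically outside the sample. They may be entangled and need not be close to any lattice. We impose periodicity in the plane, with an arbitrary period lattice $\Gamma$ of cell area $A$ and any number $N$ of lines per cell. We set $n_0=N/A$, $B=n_0\phi_0$ and $d=n_0^{-1/2}$.

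The cores are smeared in the plane over a radius $\xi>0$, the same at all depths. For $\mathbf q$ in the reciprocal lattice of $\Gamma$, the density and tangent fields are
$$
n(\mathbf q,z)=e^{-\xi^2q^2/2}\sum_i e^{-i\mathbf q\cdot\mathbf r_i(z)},\qquad
\mathbf t(\mathbf q,z)=e^{-\xi^2q^2/2}\sum_i \frac{d\mathbf r_i}{dz}\,e^{-i\mathbf q\cdot\mathbf r_i(z)} .
\tag{2.1}
$$
They obey $\partial_zn+i\mathbf q\cdot\mathbf t=0$.

Let $\mathbf a$ be the periodic gauge-invariant vector potential. The energy per cell, measured from that of the uniform field, is
$$
U=\inf_{\mathbf a}\frac1{8\pi}\int d^2r\int_{-\infty}^{\infty}dz\,\Big[\,|\mathbf h-B\hat{\mathbf z}|^2+\rho\,|\mathbf a_\perp|^2+\rho_c\,a_z^2\Big],
\qquad
\mathbf h=\nabla\times\mathbf a+\phi_0(\mathbf t+n\hat{\mathbf z}).
\tag{2.2}
$$
The Euler–Lagrange equations are London's equation in the superconductor and $\nabla\times\mathbf h=0$ in vacuum, with the usual matching conditions.

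For $\mathbf q\neq0$, let subscripts $L$ and $T$ denote components along $\hat{\mathbf q}$ and $\hat{\mathbf e}=\hat{\mathbf z}\times\hat{\mathbf q}$. Then
$$
h_z=iq\,a_T+\phi_0n,\qquad h_L=-\partial_za_T+\phi_0t_L,\qquad h_T=\partial_za_L-iq\,a_z+\phi_0t_T .
$$
The problem for $a_T$ decouples from that for $(a_L,a_z)$. Put $h_z=\phi_0b$. The continuity equation gives $h_L=i\phi_0\,\partial_zb/q$, and $a_z$ can be eliminated pointwise. Hence
$$
U=U_0+\frac{\phi_0^2}{8\pi A}\sum_{\mathbf q\ne0}\big(K_q[n]+T_q[t_T]\big),
\tag{2.3}
$$
where
$$
K_q[n]=\frac1{q^2}\min_b\int dz\,\Big[|\partial_zb|^2+q^2|b|^2+\rho\,|b-n|^2\Big],
\tag{2.4}
$$
$$
T_q[\tau]=\inf_f\int dz\,\Big[\frac{\rho_c}{q^2+\rho_c}\,|\partial_zf+\tau|^2+\rho\,|f|^2\Big].
\tag{2.5}
$$
The $\mathbf q=0$ mode contributes
$$U_0=\frac{\phi_0^2}{8\pi A}\inf_{\mathbf f}\int dz\,\big[|\partial_z\mathbf f+\mathbf t(0,z)|^2+\rho|\mathbf f|^2\big].$$
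Both $U_0$ and $T_q$ are nonnegative, and both vanish for straight vertical lines.

It remains to analyze $K_q$. Let $G_q(z,z')$ be the Green function of $-\partial_z^2+q^2+\rho(z)$ on the whole line. It is symmetric and strictly positive. The minimizer in (2.4) is $b(z)=\int G_q(z,z')\rho(z')n(z')\,dz'$, so that
$$
q^2K_q=\int dz\,\rho\,|n|^2-\iint dz\,dz'\,\rho(z)\rho(z')\,G_q(z,z')\,\mathrm{Re}\big[n^*(z)n(z')\big].
\tag{2.6}
$$
The coupling between different depths is attractive, as it is for pancake vortices in different layers [20]. We can therefore treat (2.6) as a Dirichlet form, using
$$-2\,\mathrm{Re}\big[n^*(z)n(z')\big]=|n(z)-n(z')|^2-|n(z)|^2-|n(z')|^2 .$$
The constant 1 is the unique bounded solution of $(-\partial_z^2+q^2+\rho)f=q^2+\rho$. It follows that
$$1-\int G_q(z,z')\rho(z')\,dz'=q^2w(q,z),\qquad w(q,z)\equiv\int G_q(z,z')\,dz' ,$$
and (2.6) becomes
$$
K_q=\int dz\,\rho(z)\,w(q,z)\,|n(z)|^2+\frac1{2q^2}\iint dz\,dz'\,\rho(z)\rho(z')\,G_q(z,z')\,|n(z)-n(z')|^2 .
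\tag{2.7}
$$

The wave vector enters $G_q$ only as a resolvent parameter. The Feynman–Kac formula [21] therefore gives
$$
w(q,z)=\int_0^\infty ds\,e^{-sq^2}p(s,z),\qquad
p(s,z)=\Big\langle\exp\Big[-\int_0^s\rho\big(z+\zeta(u)\big)\,du\Big]\Big\rangle ,
\tag{2.8}
$$
where $\zeta$ is a Brownian motion with $\langle\zeta(u)^2\rangle=2u$. Thus $p$ is the survival probability of a walker that starts at depth $z$ and is absorbed at rate $\rho$. In particular $0<p\le1$. A related connection between one-dimensional boundary problems and Gaussian mixtures is developed in [22].

Let $\Phi_s(\mathbf r)=e^{-r^2/4s}/4\pi s$. For a planar configuration $X=\{\mathbf r_i\}$, define the Gaussian energy
$$
W_s[X]=\frac1A\sum_{\mathbf q\ne0}e^{-sq^2}\Big|\sum_ie^{-i\mathbf q\cdot\mathbf r_i}\Big|^2
=\sum_{i,j}\sum_{\mathbf R\in\Gamma}\Phi_s(\mathbf r_i-\mathbf r_j+\mathbf R)-Nn_0 .
\tag{2.9}
$$
The second form follows by Poisson summation. We now insert (2.7) and (2.8) in (2.3). All terms are nonnegative, so sums and integrals may be interchanged.

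**Result 1.** *Let $X(z)$ be the cross section of the array at depth $z$. Then*
$$
U=\frac{\phi_0^2}{8\pi}\int dz\,\rho(z)\int_0^\infty ds\,p(s,z)\,W_{s+\xi^2}[X(z)]+U_b ,
\tag{2.10}
$$
*where the bending energy*
$$
U_b=U_0+\frac{\phi_0^2}{8\pi A}\sum_{\mathbf q\ne0}\Big\{T_q[t_T]+\frac1{2q^2}\iint dz\,dz'\,\rho(z)\rho(z')G_q(z,z')\,|n(\mathbf q,z)-n(\mathbf q,z')|^2\Big\}
\tag{2.11}
$$
*is nonnegative and vanishes for every array of straight vertical lines.*

As a check, consider a uniform half space with $\lambda_{ab}=\lambda$. Put $\alpha^2=q^2+\lambda^{-2}$ and $\alpha_c^2=(1+\lambda_c^2q^2)/\lambda^2$. For $z,z'<0$,
$$
G_q=\frac1{2\alpha}\Big[e^{-\alpha|z-z'|}+\frac{\alpha-q}{\alpha+q}\,e^{\alpha(z+z')}\Big],\qquad
\rho\,w=\frac1{1+\lambda^2q^2}+\frac{e^{\alpha z}}{\lambda^4\alpha^2q(q+\alpha)},
\tag{2.12}
$$
and $T_q$ has the kernel $\big[e^{-\alpha_c|z-z'|}-e^{\alpha_c(z+z')}\big]/2\lambda^2\alpha_c$. These expressions are equivalent to the pair interaction of [4]. Integrating the last term of (2.12) over depth gives the tip interaction found there,
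$$
V_S(q)=\frac{\phi_0^2}{4\pi}\,\frac1{\lambda^4\alpha^3q(q+\alpha)} .
\tag{2.13}
$$
Its real-space tail is $\phi_0^2/8\pi^2r$ for each surface.

## 3. Ground State

Let $\mathbf Q$ run over the reciprocal vectors of the triangular lattice of density $n_0$, and let $W_s^\triangle=Nn_0\sum_{\mathbf Q\ne0}e^{-sQ^2}$.

The theorem of [15] concerns locally finite planar configurations of a given density. It states that the triangular lattice minimizes the energy per point for every nonnegative completely monotone function of squared distance. We need only Gaussians and periodic configurations, for which it reads
$$
W_s[X]\ \ge\ W_s^\triangle\qquad\text{for all }s>0\text{ and all }\Gamma,\ N,\ X .
\tag{3.1}
$$
The self-interaction terms are the same on both sides, and coincident points are included by continuity.

Define
$$
U_\triangle=\frac{\phi_0^2Nn_0}{8\pi}\int dz\,\rho(z)\sum_{\mathbf Q\ne0}e^{-\xi^2Q^2}w(Q,z).
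$$
Result 1 then gives
$$
U-U_\triangle=\frac{\phi_0^2}{8\pi}\int dz\,\rho(z)\int_0^\infty ds\,p(s,z)\Big(W_{s+\xi^2}[X(z)]-W^\triangle_{s+\xi^2}\Big)+U_b .
\tag{3.2}
$$
By (3.1) every term on the right is nonnegative. All of them vanish for the straight triangular array.

Suppose conversely that $U=U_\triangle$. Since $p>0$, at almost every depth with $\rho(z)>0$ we have $W_s[X(z)]=W_s^\triangle$ for all $s>\xi^2$. By analyticity this holds for all $s>0$.

Letting $s\to0$ in the second form of (2.9) shows that $X(z)$ has the same shortest pair distances, with the same multiplicities, as the triangular lattice. No two points are closer than the triangular spacing $a_0$, and on average a point has six neighbors at distance $a_0$. No point can have more than six. Every point is therefore the center of a regular hexagon of neighbors, and $X(z)$ is a triangular lattice. This planar uniqueness statement is due to Faulhuber and Petersen [23].

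Finally, $G_q>0$ and $U_b=0$ force $n(\mathbf q,z)=n(\mathbf q,z')$ for all $\mathbf q$ and almost all superconducting depths $z,z'$. All these cross sections coincide. If $\rho>0$ throughout the sample, each $\mathbf r_i(z)$ is a continuous function with values in a fixed discrete set, and so is constant.

**Result 2.** *Given the planar theorem (3.1), every periodic array satisfies $U\ge U_\triangle$, whatever the profiles $\rho$ and $\rho_c$, the thickness, the core radius and the induction. The straight triangular array attains the bound in every cell that accommodates it. Equality requires one and the same triangular lattice at almost every superconducting depth. In a single slab the lines must be straight.*

In the ground state the surface pattern is thus an exact copy of the interior, and the surface layer considered in [4] is absent. The result covers arbitrarily thin (Pearl) films, and stacks of unequal films with or without Josephson coupling. It survives the addition of any energy that is minimized by all straight vertical arrays, such as a core energy proportional to line length.

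If only Montgomery's theorem is used in (3.2), the same conclusion holds among arrays whose cross sections are Bravais lattices. These lattices may vary with depth.

## 4. Elastic Energy

We write $\mathbf r_i=\mathbf R_i+\mathbf u_i(z)$, with $\mathbf R_i$ on the triangular lattice. For $\mathbf k$ in the Brillouin zone, let $\mathbf u(\mathbf k,z)=n_0^{-1}\sum_i\mathbf u_i(z)e^{-i\mathbf k\cdot\mathbf R_i}$. Expanding Result 1 to second order (Appendix A) gives
$$
\begin{aligned}
\delta U=U_0+\frac{B^2}{8\pi A}\sum_{\mathbf k}\Big\{&\int dz\,\rho(z)\int_0^\infty ds\,p(s,z)\;\mathbf u^\dagger\mathsf D_{s+\xi^2}(\mathbf k)\,\mathbf u\\
&+\sum_{\mathbf q=\mathbf k+\mathbf Q\ne0}e^{-\xi^2q^2}\Big[T_q[\hat{\mathbf e}\cdot\partial_z\mathbf u]
+\frac12\iint dz\,dz'\,\rho(z)\rho(z')G_q\,\big|\hat{\mathbf q}\cdot\big(\mathbf u(z)-\mathbf u(z')\big)\big|^2\Big]\Big\},
\end{aligned}
\tag{4.1}
$$
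where
$$
\mathsf D_s(\mathbf k)=\sum_{\mathbf Q}\Big[(\mathbf k+\mathbf Q)(\mathbf k+\mathbf Q)^{T}e^{-s|\mathbf k+\mathbf Q|^2}-\mathbf Q\mathbf Q^{T}e^{-sQ^2}\Big].
\tag{4.2}
$$
No lattice sum has been replaced by an integral.

**Stability**

Leblé's theorem [13] states that, for each Gaussian potential, sufficiently small bounded displacements of the triangular lattice do not lower the energy. Hence $\mathsf D_s(\mathbf k)\ge0$. Appendix A shows that for $\mathbf k\ne0$ this matrix is positive definite except at isolated values of $s$. Since $p>0$, the first term in braces in (4.1) is strictly positive for any such mode that displaces the lines where $\rho>0$.

For $\mathbf k=0$, the last term of (4.1) vanishes only if $\mathbf u$ is the same at all superconducting depths. So $\delta U>0$ for every displacement other than a rigid translation. The negative surface tilt modulus of [4] never produces an instability.

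**Uniform Shear**

Take $\mathbf u\perp\mathbf k$, independent of $z$, with $k$ small. The bending terms and their first variations vanish. The first term in braces in (4.1) therefore gives the restoring force at each depth. We write its contribution as
$$\frac1{2A}\sum_{\mathbf k}\int dz\,c_{66}(z)\,k^2|\mathbf u|^2 ,$$
which defines the shear modulus $c_{66}(z)$.

Let $\hat{\mathbf u}$ be the polarization. On each shell of reciprocal vectors, sixfold symmetry gives the averages $Q^2/2$ for $(\mathbf Q\cdot\hat{\mathbf u})^2$ and $k^2Q^4/8$ for $(\mathbf Q\cdot\hat{\mathbf u})^2(\mathbf Q\cdot\mathbf k)^2$. Then $\hat{\mathbf u}^T\mathsf D_s\hat{\mathbf u}=k^2C(s)/4+O(k^4)$, and
$$
c_{66}(z)=\frac{B^2}{16\pi}\,\rho(z)\int_0^\infty ds\,p(s,z)\,C(s+\xi^2),\qquad
C(s)=\sum_{\mathbf Q}sQ^2\,(sQ^2-2)\,e^{-sQ^2}.
\tag{4.3}
$$

With $\theta(s)=\sum_{\mathbf Q}e^{-sQ^2}$ we have $C=(s^2\theta')'$. Poisson summation gives $\theta=n_0^{-1}\sum_{\mathbf R}\Phi_s(\mathbf R)$, the sum running over the triangular lattice. Therefore
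$$
C(s)=\frac1{4\pi n_0s}\sum_{\mathbf R}y\,(y-2)\,e^{-y}\Big|_{y=R^2/4s},\qquad
\int_0^\infty C(s)\,ds=\frac1{4\pi n_0}.
\tag{4.4}
$$
The shortest reciprocal vector has length $Q_0=4\pi/\sqrt3a_0$, so that $(sQ_0^2)(a_0^2/4s)=4\pi^2/3>4$. At least one of these two factors exceeds 2. One of the series (4.3) and (4.4) for $C$ thus has only nonnegative terms, and $C(s)>0$ for every $s$. Since $0<p\le1$, the integral in (4.3) lies strictly between $0$ and $1/4\pi n_0$.

For a uniform half space, $\rho$ is a decreasing step. Equation (2.8) then shows that $p(s,z)$ increases strictly with $z$, starting from $e^{-s/\lambda^2}$ deep in the bulk. The function $\mu(s)=\lambda^{-2}\int_{-\infty}^0dz\,[p(s,z)-e^{-s/\lambda^2}]$ has the Laplace transform
$$\frac{4\pi V_S}{\phi_0^2}=\frac1{\lambda^2}\Big(\frac1{q\alpha^2}-\frac1{\alpha^3}\Big)$$
in the variable $q^2$, and this can be inverted term by term.

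**Result 3.** *The straight triangular array is harmonically stable at all wave vectors. Wherever $\rho(z)>0$, its shear modulus (4.3) satisfies*
$$
0<c_{66}(z)<\frac{B\phi_0}{[8\pi\lambda_{ab}(z)]^2}.
\tag{4.5}
$$
*In a uniform half space $c_{66}(z)$ increases strictly toward the surface. The surface shear modulus $c_{66}^S=\int_{-\infty}^0dz\,[c_{66}(z)-c_{66}(-\infty)]$ is*
$$
c_{66}^S=\frac{B^2}{16\pi}\int_0^\infty ds\,\mu(s)\,C(s+\xi^2)>0,\qquad
\mu(s)=\frac{e^{-s/\lambda^2}}{\lambda^2}\int_0^s\frac{e^{u/\lambda^2}-1}{\sqrt{\pi u}}\,du .
\tag{4.6}
$$

The upper bound in (4.5) is sharp. It is approached for $\xi\ll d\ll\lambda$, where it is the familiar bulk value. In that regime $\mu\simeq2s^{3/2}/3\sqrt\pi\lambda^4$, and
$$c_{66}^S\simeq\frac{15B^2}{128\pi\lambda^4}\sum_{\mathbf Q\ne0}Q^{-5}.$$
For $d\gg\lambda,\xi$ one has instead $\mu\simeq(\pi s)^{-1/2}$. Then $c_{66}^S$ tends to the shear modulus $0.245\,e_*^2n_0^{3/2}$ of a classical Wigner crystal [24], with $e_*^2=\phi_0^2/8\pi^2$. This agrees with Huse's picture [2].

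The stiffening has a simple interpretation. A walker that starts near the surface can escape into the vacuum, where it is not absorbed. This adds weight to the Gaussians in (2.10), and each Gaussian resists shear.

## 5. In-Plane Anisotropy and Surface Reconstruction

The surface leaves the array intact because all depths prefer the same lattice. We now show that this fails once the plane is anisotropic. The mechanism is the low-field dominance of the tips suggested in [2].

Consider a uniform slab with penetration lengths $\lambda_x,\lambda_y,\lambda_z$ for currents along its principal axes, and let $\gamma=\lambda_x/\lambda_y\ge1$. The current terms in (2.2) become $\sum_j a_j^2/\lambda_j^2$. Put
$$\sigma(\mathbf q)=\lambda_y^2q_x^2+\lambda_x^2q_y^2 ,$$
and use the elliptical core factor $g=\exp(-\xi^2\sigma/2\lambda_x\lambda_y)$ in (2.1).

Appendix B shows that a straight array $X$ has the energy
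$$
U=L\,E_B[X]+2E_S[X]+o(1)\qquad(L\to\infty),
\tag{5.1}
$$
uniformly in $X$ for a given cell, with
$$
E_B=\frac{\phi_0^2}{8\pi A}\sum_{\mathbf q\ne0}\frac{|n(\mathbf q)|^2}{1+\sigma},\qquad
E_S=\frac{\phi_0^2}{8\pi A}\sum_{\mathbf q\ne0}\frac{|n(\mathbf q)|^2}{(1+\sigma)^2\,[q+m(\mathbf q)]}.
\tag{5.2}
$$
The function $m\ge0$ is smooth and is $O(q^2)$ at the origin.

The area-preserving map $\mathsf S=\mathrm{diag}(\gamma^{-1/2},\gamma^{1/2})$ makes $E_B$ isotropic. The bulk therefore favors the images under $\mathsf S$ of triangular lattices of any orientation [25]. The long-wavelength part of $E_S$, however, is already isotropic.

For a lattice $\Lambda$ of unit density, let $\theta_\Lambda(s)=\sum_{\mathbf Q}e^{-sQ^2}$, summed over its reciprocal lattice. Define
$$
\Delta(\Lambda)=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,\big[\theta_\Lambda(s)-\theta_\triangle(s)\big].
\tag{5.3}
$$
The integrand is exponentially small at both ends, locally uniformly in $\Lambda$, so $\Delta$ is continuous. By Montgomery's theorem [12], $\Delta(\Lambda)>0$ unless $\Lambda$ is triangular.

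Fix a non-triangular $\Lambda$ and $0<\epsilon<\Delta(\Lambda)$. Rational matrices are dense in $SL_2(\mathbb R)$. We can therefore find a unit-density lattice $\Lambda'$, commensurate with $\Lambda$, such that $\Delta(\Lambda')<\epsilon/2$. Let $\Gamma_1=\Lambda\cap\Lambda'$, and take $\Gamma=d\,\Gamma_1$.

We construct a trial array that equals $d\Lambda'$ within a distance $\ell$ of each surface and equals $d\Lambda$ at distances greater than $2\ell$. In between, it follows a fixed collision-free path of configurations, scaled by $d$. Such a path exists because the space of $N$ distinct points on a two-dimensional torus is connected.

Measure lengths in units of $\lambda_y$. Appendix C shows that, for $d\to\infty$, $\ell\ge1$ and any $j$,
$$
U_{\rm bent}\le L\,E_B[d\Lambda]+2E_S[d\Lambda']+O(d^2/\ell)+O(\ell\,d^{-j}),
\tag{5.4}
$$
$$
E_S[d\Lambda]-E_S[d\Lambda']=\frac{\phi_0^2N}{8\pi d}\,\big[\Delta(\Lambda)-\Delta(\Lambda')\big]+O(d^{-2}\ln d).
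\tag{5.5}
$$
The error terms are independent of $L\ge4\ell$. With $\ell=d^4$ and $j=6$, all errors are small compared with $1/d$. Comparison with (5.1) proves part (a) of Result 4 below.

For $1<\gamma<3$, no lattice favored by the bulk is triangular. Indeed, $\mathsf S$ lengthens vectors by a factor less than $\sqrt3$, and the second-neighbor distance of a triangular lattice is $\sqrt3a_0$. If the image were triangular, $\mathsf S$ would have to map all six shortest vectors to shortest vectors. It would then be orthogonal, which requires $\gamma=1$. The argument stops at $\gamma=3$, where one favored lattice is exactly triangular [26].

For $1<\gamma<3$, then, $\Delta$ has a positive minimum over the compact family of favored lattices. Take $\Lambda$ in this family, and choose $\epsilon$ below that minimum. By (3.1) and the uniqueness argument of Section 3, the minimizers of $E_B$ in the cell are the translates of finitely many favored lattices $d\Lambda_1,\dots,d\Lambda_M$. Equation (5.1) and compactness imply that the lowest energy of a straight array is
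$$L\min E_B+2\min_lE_S[d\Lambda_l]+o(1).$$
The construction above applies to each $\Lambda_l$, with the same $\Lambda'$, and gives a lower energy.

**Result 4.** *(a) Let $\Lambda$ be a non-triangular lattice of unit density, and let $0<\epsilon<\Delta(\Lambda)$. There is a sublattice $\Gamma_1$ with the following property. For all sufficiently large $d$, and then all sufficiently large $L$, the straight array on $d\Lambda$ can be bent near the surfaces, with periods $d\,\Gamma_1$, so that its energy per line falls by at least*
$$\frac{\phi_0^2}{4\pi d}\,\big[\Delta(\Lambda)-\epsilon\big].$$

*(b) Given (3.1), let $1<\lambda_x/\lambda_y<3$ and let $\Lambda$ be favored by the bulk. Then $\Gamma_1$ can be chosen so that, in the same regime, no straight array is a ground state.*

Result 2 therefore fails for arbitrarily small in-plane anisotropy. We have not determined the field at which reconstruction sets in, or the optimal shape of the lines. Pinning, thermal fluctuations, overhangs and closed loops lie outside the model studied here.

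## Appendix A. Derivation of the Harmonic Energy

For $\mathbf q=\mathbf k+\mathbf Q$,
$$
\sum_ie^{-i\mathbf q\cdot\mathbf r_i}=N\delta_{\mathbf k,0}-in_0\,\mathbf q\cdot\mathbf u(\mathbf k)-\frac12\sum_i(\mathbf q\cdot\mathbf u_i)^2e^{-i\mathbf q\cdot\mathbf R_i}+\dots
$$
Its squared modulus has no linear term. The quadratic term is
$$n_0^2|\mathbf q\cdot\mathbf u(\mathbf k)|^2-\delta_{\mathbf k,0}\,N\sum_i(\mathbf Q\cdot\mathbf u_i)^2 .$$
Parseval's identity gives $N\sum_i(\mathbf Q\cdot\mathbf u_i)^2=n_0^2\sum_{\mathbf k'}|\mathbf Q\cdot\mathbf u(\mathbf k')|^2$. To second order, therefore,
$$W_s-W_s^\triangle=\frac{n_0^2}{A}\sum_{\mathbf k}\mathbf u^\dagger\mathsf D_s(\mathbf k)\,\mathbf u .$$
In $U_b$ only the first-order fields are needed. They are $\delta n=-in_0e^{-\xi^2q^2/2}\,\mathbf q\cdot\mathbf u$ and $\mathbf t=n_0e^{-\xi^2q^2/2}\,\partial_z\mathbf u$. This gives (4.1).

Poisson summation of (4.2) yields
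$$
\mathsf D_s(\mathbf k)=\frac1{n_0}\sum_{\mathbf R}(1-\cos\mathbf k\cdot\mathbf R)\Big(\frac{\mathbf R\mathbf R^T}{4s^2}-\frac{\mathsf 1}{2s}\Big)\Phi_s(\mathbf R).
$$
As $s\to0$, the nearest-neighbor terms proportional to $\mathbf R\mathbf R^T$ dominate. If $\mathbf k$ is not a reciprocal vector, $1-\cos\mathbf k\cdot\mathbf R$ is positive for at least two of the three nearest-neighbor directions. So $\mathsf D_s(\mathbf k)$ is positive definite for small $s$. Its determinant is analytic in $s$ and hence has only isolated zeros.

## Appendix B. Surface Energy of a Biaxial Slab

The fields of straight lines in this geometry can be found by the methods of [7,8]. We give a variational derivation that supplies the estimates needed in Section 5.

Let $\tilde{\mathbf q}=\hat{\mathbf z}\times\mathbf q$ and $\boldsymbol\rho_\perp=\mathrm{diag}(\lambda_x^{-2},\lambda_y^{-2})$. The $z$-independent minimizer for a configuration $X$ is
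$$
\mathbf a^X=\frac{i\phi_0n\,\boldsymbol\rho_\perp^{-1}\tilde{\mathbf q}}{1+\sigma},\qquad h_z^X=\frac{\phi_0n}{1+\sigma}.
\tag{B.1}
$$
Its energy per unit length is $E_B[X]$.

Write $\mathbf a=\mathbf a^X+\delta\mathbf a$ inside the slab. The cross terms vanish at each depth, because $\mathbf a^X$ solves the planar problem. Let $\mathbf y=\delta\mathbf a_\perp$, and eliminate $\delta a_z$. Apart from the factor $1/8\pi A$, the remaining interior energy of a mode is
$$
\int dz\,\big[\partial_z\mathbf y^\dagger\,\mathsf P\,\partial_z\mathbf y+\mathbf y^\dagger\mathsf V\mathbf y\big],\qquad
\mathsf P=(\mathsf 1+\lambda_z^2\mathbf q\mathbf q^T)^{-1},\quad \mathsf V=\boldsymbol\rho_\perp+\tilde{\mathbf q}\tilde{\mathbf q}^T .
$$
The minimizing $\mathbf y$ is even about the midplane. For a given surface value $\mathbf y_0$, each half of the slab contributes $\mathbf y_0^\dagger\mathsf M_L\mathbf y_0$, where
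$$\mathsf M_L=\mathsf P\,\Omega\tanh(\Omega L/2),\qquad \Omega=(\mathsf P^{-1}\mathsf V)^{1/2}.$$
The adjacent vacuum contributes $|h_z^X+i\tilde{\mathbf q}\cdot\mathbf y_0|^2/q$. Minimizing the sum over $\mathbf y_0$ gives
$$\frac{|h_z^X|^2}{q+\tilde{\mathbf q}^T\mathsf M_L^{-1}\tilde{\mathbf q}} .$$
This is at most $\phi_0^2N^2g^2/q$, which is summable. Dominated convergence now gives (5.1) and (5.2), with $m=\tilde{\mathbf q}^T(\mathsf P\Omega)^{-1}\tilde{\mathbf q}$.

Let $\eta=\det\Omega$ and $\nu=\mathrm{tr}\,\Omega$. The Cayley–Hamilton theorem gives $(\mathsf P\Omega)^{-1}=(\mathsf P^{-1}+\eta\mathsf V^{-1})/\nu$, and so
$$
m=\frac1\nu\Big[q^2+\frac{\eta\,\sigma}{1+\sigma}\Big],\qquad
\eta=\frac{\sqrt{(1+\sigma)(1+\lambda_z^2q^2)}}{\lambda_x\lambda_y},\qquad
\nu^2=q^2+\frac1{\lambda_x^2}+\frac1{\lambda_y^2}+\frac{\lambda_z^2\sigma}{\lambda_x^2\lambda_y^2}+2\eta .
\tag{B.2}
$$
Thus $m$ is smooth, vanishes to second order at the origin, and has polynomially bounded derivatives. For $\lambda_x=\lambda_y$ it reduces to $q^2/\alpha$, which reproduces (2.13).

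## Appendix C. Estimates at Low Density

Constants below may depend on $\Gamma_1$, on the chosen path and on the material parameters. They do not depend on $d$, $\ell$ or $L$.

*Proof of (5.4).* Let $\delta\mathbf a$ be the optimal half-space correction for $X'=d\Lambda'$. Near the upper surface we use the trial field
$$\mathbf a=\mathbf a^{X(z)}+\chi(z)\,\delta\mathbf a ,$$
where $\chi$ falls linearly from 1 at $z=0$ to 0 at $z=-\ell$ and vanishes below. In the vacuum we keep the optimal field for $X'$. The lower surface is treated by reflection.

In the top layer the lines are straight, so cross terms vanish as in Appendix B. We have $\|\nabla\times(\chi\,\delta\mathbf a)-\chi\nabla\times\delta\mathbf a\|\le\|\delta\mathbf a\|/\ell$, and the current term in the energy controls $\|\delta\mathbf a\|$. The top layer and the vacuum therefore contribute at most
$$\ell E_B[X']+(1+\lambda_{\max}/\ell)^2E_S[X'],$$
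where $\lambda_{\max}$ is the largest penetration length. Also $E_S[X']=O(1)$, since $g^2/q$ is integrable.

In the bending layer, the energy per unit length is $E_B[X(z)]$ plus that of the horizontal field $\mathbf h_\perp=\hat{\mathbf z}\times\partial_z\mathbf a^{X(z)}+\phi_0\mathbf t$. By (B.1), this field is a sum of rapidly decreasing functions centered on the lines, with coefficients $d\mathbf r_i/dz=O(d/\ell)$. Its total energy is $O(d^2/\ell)$.

Finally, $g^2/(1+\sigma)$ is a Schwartz function, and hence so is the bulk pair potential. All distances between distinct lines along the path are at least a constant times $d$. Therefore $E_B[X(z)]-E_B[d\Lambda]=O(d^{-j})$ for every $j$. Adding these contributions gives (5.4).

*Proof of (5.5).* We have
$$E_S[d\Lambda]=\frac{\phi_0^2N}{8\pi d^2}\sum_{\mathbf Q\ne0}F(\mathbf Q/d),\qquad F=\frac{g^2}{(1+\sigma)^2(q+m)},$$
with $\mathbf Q$ reciprocal to $\Lambda$. Split $F=F_0+F_1$, where
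$$F_0(q)=\int_{\xi^2}^\infty \frac{ds}{\sqrt{\pi s}}\,e^{-sq^2}.$$
The sum of $F_0$ equals $d\int_{\xi^2/d^2}^\infty(\theta_\Lambda-1)(\pi s)^{-1/2}ds$. The difference of these sums for $\Lambda$ and $\Lambda'$ is $d\,[\Delta(\Lambda)-\Delta(\Lambda')]$, up to an exponentially small error.

The function $F_0-1/q$ is smooth, and
$$
F-\frac1q=\frac1{1+m/q}\Big[\frac{g^2(1+\sigma)^{-2}-1}{q}-\frac m{q^2}\Big].
$$
Using (B.2) near the origin and Gaussian decay at infinity, we find that $F_1$ is bounded and that $|\nabla\nabla F_1|\le c_1q^{-2}e^{-c_2q^2}$.

Now apply the midpoint rule on the centrally symmetric Voronoi cells of the reciprocal lattice. The cell at the origin contributes an error $O(1)$. The other cells contribute a total error of order $\sum_{\mathbf Q\ne0}Q^{-2}e^{-c_3Q^2/d^2}=O(\ln d)$. Hence
$$\sum_{\mathbf Q\ne0}F_1(\mathbf Q/d)=\frac{d^2}{4\pi^2}\int F_1\,d^2q+O(\ln d).$$
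The integral is the same for $\Lambda$ and $\Lambda'$, which proves (5.5).
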